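# Shifts and widths of p-wave confinement induced resonances in waveguides of arbitrary transverse shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a two-channel model of a p-wave Feshbach resonance for two identical fermions in a waveguide of arbitrary transverse shape, where the center-of-mass and relative motion do not separate. The positions and widths of the confinement induced resonances (CIRs) are expressed through measured free-space parameters and single-particle properties of the trap. The formulas hold throughout the single-channel energy window, with errors shown to be of second order in the ratio of the interaction range to the trap size. The widths obey a sum rule, every nonharmonic guide has more than one CIR, and no trap shape raises the width-to-shift ratio of the principal CIR more than 9% above its harmonic value. For an optical lattice we obtain closed expressions. Under the conditions of recent $^{40}$K and $^{6}$Li experiments, the anharmonic shift exceeds the shift due to virtual transverse excitations and has the opposite sign.

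## I. INTRODUCTION

Tight transverse confinement changes the collisions of ultracold atoms and produces confinement induced resonances (CIRs) [1]. For identical fermions the CIR has p-wave character [2,3]. Its theory in harmonic guides includes the effective range and the energy dependence [4,5], the direction of the magnetic field [4], and transverse anisotropy [6]. Saeidian, Melezhik and Schmelcher [7] computed its shift and width numerically from a two-channel model, gave a low-energy width formula, and proposed anharmonic and anisotropic traps as a further application. The shift has been measured in $^{40}$K and $^{6}$Li [8–10].

These experiments use optical lattices, but even the recent analyses [9,10] treat the tubes as harmonic. Anharmonicity couples the center-of-mass (CM) and relative motion, and its effect on CIRs has been studied mainly for s-waves. Peano *et al.* [11] reduced the zero-range s-wave problem in an arbitrary guide to an eigenvalue problem in the CM coordinate, which in general must be solved numerically. The additional resonances that arise have been traced to dimers with excited CM motion [12–14]. General trap shapes have also been approached by a frame transformation [15]. For p-waves, Venu *et al.* [16] calculated first-order anharmonic corrections to the discrete levels of a pair on one site of a three-dimensional lattice. To our knowledge, the p-wave scattering problem in a nonseparable waveguide has not been solved.

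Here we solve this problem for the two-channel interaction of Ref. [17]. The reduction to the CM coordinate follows the idea of Ref. [11], and related s-wave two-channel treatments appear in Ref. [18]. The new step is to diagonalize the reduced problem analytically, with a controlled error, for any trap shape. This is possible because a p-wave dimer remains small at resonance. The main results are the shift formula (20), the width formula (26), and their lattice forms (25), (30) and (31).

## II. FESHBACH RESONANCE MODEL IN FREE SPACE

We set $\hbar=m=1$, where $m$ is the atomic mass. The magnetic field is either parallel or perpendicular to the guide axis $z$. Reflection in $z$ is then a symmetry, and atoms in the transverse ground state couple only to the molecular state polarized along $z$. This state belongs to the $m_l=0$ resonance in the first case and to the $|m_l|=1$ resonance in the second.

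At relative energy $\mathcal E$, the entrance-channel wave function $\psi$ and the closed-channel amplitude $A$ obey [17]

$$
(-\nabla^2-\mathcal E)\psi+u\,(g\Phi+\Lambda A)=0,\qquad(\nu-\mathcal E)A+\Lambda\Phi=0,\qquad\Phi=\int d^3r\,u\psi . \tag{1}
$$

The form factor $u=-\partial_z[(2\pi b^2)^{-3/2}e^{-r^2/2b^2}]$ has range $b$. The constants $g$ and $\Lambda$ describe the background interaction and the Feshbach coupling. The bare detuning is $\nu=\delta\mu_c(B-B_c)$, with $\delta\mu_c>0$.

Since the interaction is separable, the phase shift follows directly:

$$
\mathcal E^{3/2}\cot\delta_1=-12\pi e^{b^2\mathcal E}\Big[\operatorname{Re}\langle u|(-\nabla^2-\mathcal E-i0)^{-1}|u\rangle+\Big(g+\frac{\Lambda^2}{\mathcal E-\nu}\Big)^{-1}\Big]. \tag{2}
$$

For $\mathcal E\le0$ the matrix element equals $(16\pi^{3/2})^{-1}\int_0^\infty dt\,e^{\mathcal Et}(t+b^2)^{-5/2}$. Its value and slope at threshold are

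$$
p_0=\frac1{24\pi^{3/2}b^3},\qquad p_1=\frac1{12\pi^{3/2}b}.
$$

We define $\eta=(1+gp_0)^{-1}$, $\nu_0=\Lambda^2\eta p_0$ and $Z=(1+\Lambda^2\eta^2p_1)^{-1}$, and let $B_0$ be the field at which $\nu=\nu_0$. Matching Eq. (2) to $-1/V_p-\mathcal E/R$, with $R$ taken at $B_0$, gives

$$
V_p=V_{bg}\Big(1-\frac{\Delta}{B-B_0}\Big),\qquad V_{bg}=\frac{g\eta}{12\pi},\qquad R=\frac{Z\Lambda^2\eta^2}{12\pi}=V_{bg}\Delta\,\delta\mu . \tag{3}
$$

Here $\delta\mu=Z\delta\mu_c$ is the observable slope of the dimer energy. Our $R$ is positive, so its sign is opposite to that in Ref. [7].

We assume $\eta>0$, meaning that the background interaction alone has no bound state. The expansion in the interaction range is taken at fixed $g/b^3$, $\Lambda^2/b$ and $\delta\mu_c$. Thus $\eta$ and $Z$ are fixed, $R\propto b$ and $V_{bg}\propto b^3$. The interchannel coupling need not be weak.

## III. FESHBACH RESONANCE MODEL IN A GENERAL WAVEGUIDE

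Each atom now moves in a smooth transverse potential $U\ge0$. We take $U$ to equal a positive definite quadratic form outside some arbitrarily large disc. Inside the disc its shape is unrestricted. Let $\varphi_0>0$ and $e_0$ be the normalized ground state and the ground energy of $h=-\frac12\nabla^2+U$.

The axial CM motion separates. With $\mathbf X=(\boldsymbol\rho_1+\boldsymbol\rho_2)/2$, $\boldsymbol\rho=\boldsymbol\rho_1-\boldsymbol\rho_2$ and $H_\perp=h_1+h_2$, Eq. (1) becomes

$$
(H_\perp-\partial_z^2-E)\psi+u\,(g\Phi+\Lambda A)=0,\qquad(H_M+\nu-E)A+\Lambda\Phi=0 . \tag{4}
$$

The amplitudes $A$ and $\Phi$ now depend on $\mathbf X$, and $H_M=-\frac14\nabla_X^2+2U(\mathbf X)$ describes a pointlike dimer.

The incident transverse state is invariant under particle exchange and under every rotation or reflection that preserves $U$. We work in this symmetry sector and write

$$
H_M\chi_n=E_n\chi_n,\qquad D(\mathbf X)=\varphi_0(\mathbf X)^2,\qquad c_n=\langle\chi_n|D\rangle , \tag{5}
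$$

with real orthonormal $\chi_n$. The energy $E=2e_0+k^2$ lies anywhere between $2e_0$ and the next eigenvalue of $H_\perp$ in the sector. For an isotropic harmonic guide of frequency $\omega$, this is the window $0<\epsilon<1$ of Ref. [7], where $\epsilon=k^2/2\omega$.

Let $G$ be the standing-wave Green function of $H_\perp-\partial_z^2-E$. We introduce three operators on functions of $\mathbf X$:

$$
\Pi=\langle u|G|u\rangle_{\mathbf r},\qquad N=(1+g\Pi)^{-1},\qquad\mathcal H=H_M-E-\Lambda^2\Pi N . \tag{6}
$$

Section IV shows that $\Pi$ is bounded and that $N$ exists for small $b$. Hence $\mathcal H$ is a bounded self-adjoint perturbation of $H_M$. It has a complete orthonormal set of eigenvectors $A_n$, with eigenvalues $\lambda_n$, and it does not depend on $B$.

Define $(J_bA)(\mathbf X,\boldsymbol\rho)=A(\mathbf X)e^{-\rho^2/2b^2}/2\pi b^2$, so that $J_0^\dagger$ is the restriction to $\boldsymbol\rho=0$. The incident wave $\psi_0=\varphi_0(\boldsymbol\rho_1)\varphi_0(\boldsymbol\rho_2)\sin kz$ has $\int d^3r\,u\psi_0=kD_b$, where $D_b=e^{-b^2k^2/2}J_b^\dagger(\varphi_0\varphi_0)$.

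Put $Y=g\Phi+\Lambda A$. The first of Eqs. (4) gives $\psi=\psi_0-GuY$, and therefore $\Phi=kD_b-\Pi Y$. Combining this with the second equation yields

$$
Y=k\big[gN-\Lambda^2N(\mathcal H+\nu)^{-1}N\big]D_b .
$$

In the open channel $G=-\sin(k|z-z'|)/2k$. At large $|z|$ we thus have

$$
\psi\to\varphi_0\varphi_0\,[\sin kz+\operatorname{sgn}(z)\tan\delta\,\cos kz],\qquad\tan\delta=-\tfrac12\langle D_b|Y\rangle .
$$

The energy-dependent scattering length $a_{1D}=-\tan\delta/k$ is consequently

$$
a_{1D}(E,B)=\frac g2\langle D_b|N|D_b\rangle-\sum_n\frac{w_n}{B-\mathcal B_n}, \tag{7}
$$

$$
\mathcal B_n=B_c-\frac{\lambda_n}{\delta\mu_c},\qquad w_n=\frac{\Lambda^2}{2\delta\mu_c}\langle A_n|ND_b\rangle^2 . \tag{8}
$$

These expressions are exact.

## IV. ANALYTICAL APPROACH

We now evaluate $\lambda_n$ and $A_n$. Lengths are measured in units of the transverse trap size. The constants $C$, and those implied by $O(\cdot)$, may depend on $U$, on the level $n$, and on the fixed parameters of Sec. II. They are independent of $b$ and of $E$ within the window. Operator estimates refer to the operator norm.

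We split $G$ into short and long imaginary times by means of

$$
\frac1x=\int_0^1e^{-tx}\,dt+\frac{e^{-x}}x,\qquad x=H_\perp-\partial_z^2-E .
$$

*Short times.* The axial matrix element is $[4\sqrt\pi(t+b^2)^{3/2}]^{-1}$. We write the transverse one as $J_b^\dagger e^{-tH_\perp}J_b=W_t^b/[4\pi(t+b^2)]$. The short-time part of $\Pi$ is then

$$
\Pi_<=\frac1{16\pi^{3/2}}\int_0^1\frac{e^{Et}\,W_t^b}{(t+b^2)^{5/2}}\,dt . \tag{9}
$$

By the Feynman–Kac formula, the kernel of $W_t^b$ is the free kernel $e^{t\nabla^2/4}(\mathbf X,\mathbf X')$ times the average of $e^{-S[\boldsymbol\rho^0+\boldsymbol\xi]}$, where

$$
S[\boldsymbol\rho]=\int_0^td\tau\,\big[U(\mathbf X_\tau+\boldsymbol\rho_\tau/2)+U(\mathbf X_\tau-\boldsymbol\rho_\tau/2)\big]\ge0 .
$$

The three paths are independent. The path $\mathbf X_\tau$ is a Brownian bridge from $\mathbf X'$ to $\mathbf X$. The path $\boldsymbol\rho^0_\tau$ is a bridge from $0$ to $0$, with variance $2\tau(t-\tau)/t$ per component. The path $\boldsymbol\xi_\tau$ interpolates linearly between end points with joint density proportional to

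$$
\exp\Big[-\frac{\xi_0^2+\xi_t^2}{2b^2}-\frac{|\boldsymbol\xi_0-\boldsymbol\xi_t|^2}{4t}\Big].
$$

It is therefore a centered Gaussian with variance at most $b^2$ per component.

A bound on the average that is uniform in the path $\mathbf X_\tau$ is also an operator bound, because the free kernel is positive and has norm one. Replacing $S[\boldsymbol\rho]$ by $S[0]$ gives $e^{-tH_M}$. The integrand of $S$ is even in $\boldsymbol\rho$, and $U$ has bounded second derivatives, so $|S[\boldsymbol\rho^0]-S[0]|\le C\int|\boldsymbol\rho^0|^2d\tau$. Since $S\ge0$, it follows that

$$
\|W_t^0-e^{-tH_M}\|\le Ct^2 . \tag{10}
$$

Next let $y(\theta)=S[\boldsymbol\rho^0+\theta\boldsymbol\xi]$ for $0\le\theta\le1$. Then

$$
|y'|\le C\int(|\boldsymbol\rho^0|+|\boldsymbol\xi|)|\boldsymbol\xi|\,d\tau,\qquad|y''|\le C\int|\boldsymbol\xi|^2d\tau .
$$

In the Taylor expansion of $e^{-y}$ about $\theta=0$, the linear term is odd in $\boldsymbol\xi$ and averages to zero. The remainder is at most $\sup(|y''|+y'^2)$. For $t\le1$ this gives

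$$
\|W_t^b-W_t^0\|\le Cb^2t . \tag{11}
$$

By scaling, the following two convergent integrals are proportional to $b$:

$$
\int_0^\infty\frac{b^2t\,dt}{(t+b^2)^{5/2}},\qquad\int_0^\infty t^2\big[t^{-5/2}-(t+b^2)^{-5/2}\big]dt . \tag{12}
$$

Let $P(\mathcal E)=(16\pi^{3/2})^{-1}\int_0^1e^{\mathcal Et}(t+b^2)^{-5/2}dt$. Equations (9)–(12) show that $\Pi_<-P(E-H_M)$ equals a bounded, $b$-independent operator plus $O(b)$.

For $\mathcal E$ bounded above and $t\le1$, we have $|e^{\mathcal Et}-1|\le C|\mathcal E|t$ and $|e^{\mathcal Et}-1-\mathcal Et|\le C\mathcal E^2t^2$. Integrating $1+\mathcal Et$ separately and using Eq. (12) for the rest gives

$$
P(\mathcal E)=p_0+p_1\mathcal E+P_*(\mathcal E)+O\big(b(1+\mathcal E^2)\big),\qquad|P-p_0|\le\frac{C(1+|\mathcal E|)}b . \tag{13}
$$

Here $P_*=(16\pi^{3/2})^{-1}\,\mathrm{fp}\!\int_0^1e^{\mathcal Et}t^{-5/2}dt$ satisfies $|P_*|\le C(1+\mathcal E^2)$. The symbol fp denotes Hadamard's finite part, which discards the inverse powers of a lower cutoff.

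*Long times.* The rest of $\Pi$ is $\Pi_>=J_b^\dagger L_b(H_\perp-E)J_b$, where

$$
L_b(x)=e^{-x}\,\mathcal P\!\!\int\frac{dp}{2\pi}\,\frac{p^2e^{-(1+b^2)p^2}}{p^2+x}.
$$

For $x$ bounded below, $|L_b|\le Ce^{-x}$ and $|L_b-L_0|\le Cb^2e^{-x}$. When $x<0$, these bounds follow on subtracting from the numerator its value at $p^2=-x$, which leaves the principal value unchanged.

The operator $H_\perp$ is an oscillator Hamiltonian plus a smooth function that is bounded together with all its derivatives. Hence $e^{-H_\perp/2}$ maps $L^2$ boundedly into every Sobolev space, and $J_0^\dagger e^{-H_\perp/2}$ is bounded. A Taylor expansion in $\boldsymbol\rho$, whose linear term averages to zero, gives $\|(J_b-J_0)^\dagger e^{-H_\perp/2}\|=O(b^2)$. Thus $\Pi_>$ equals its bounded value at $b=0$ plus $O(b^2)$. In the same way, $D_b=D+O(b^2)$.

Together, the two parts give

$$
\Pi=P(E-H_M)+Q_b,\qquad Q_b=Q_0+O(b),\qquad\|Q_0\|\le C . \tag{14}
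$$

*The finite part of $\Pi$.* We define $F=12\pi[P_*(E-H_M)+Q_0]$. At $b=0$, the kernel of $J_0^\dagger e^{-tH_\perp}J_0$ is the square of the single-atom heat kernel. We therefore set

$$
\kappa_{mn}(t)=e^{2e_0t}\!\int d^2X\,d^2X'\,\chi_m(\mathbf X)\big[e^{-th}(\mathbf X,\mathbf X')\big]^2\chi_n(\mathbf X'), \tag{15}
$$

which tends to $c_mc_n$ as $t\to\infty$.

For a closed channel, $x>0$, we have

$$
4\sqrt\pi\,L_0(x)=\int_1^\infty\frac{e^{-xt}}{t^{3/2}}dt=-2\sqrt{\pi x}-\mathrm{fp}\!\int_0^1\frac{e^{-xt}}{t^{3/2}}dt .
$$

The principal value at $x=-k^2$ is the real part of the continuation of this expression, so the square root drops out. The open-channel part of $\Pi_>$ then cancels the open-channel part of the short-time integral, leaving

$$
F_{mn}(E)=3\sqrt\pi\;\mathrm{fp}\!\int_0^\infty\frac{dt}{t^{3/2}}\,e^{k^2t}\big[\kappa_{mn}(t)-c_mc_n\big]. \tag{16}
$$

The integral converges at large $t$ throughout the energy window. It contains no interaction parameter.

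*Diagonalization.* Let $N^0=[1+gP(E-H_M)]^{-1}$. Since $0<P\le p_0+O(1/b)$, $g=O(b^3)$ and $\eta>0$, this operator is positive and uniformly bounded for small $b$. Hence $N$ exists and $N=N^0+O(b^3)$. With $f(x)=x/(1+gx)$, the resolvent identity gives

$$
\mathcal H=\mathcal H^0-\Lambda^2NQ_bN^0,\qquad\mathcal H^0=H_M-E-\Lambda^2f\big(P(E-H_M)\big). \tag{17}
$$

The operator $\mathcal H^0$ has eigenvectors $\chi_m$, with eigenvalues $\lambda_m^0$. Both $f$ and $P$ are increasing, so $|\lambda_m^0-\lambda_n^0|\ge|E_m-E_n|$. The gaps therefore stay open as $b\to0$, while the perturbation in Eq. (17) has norm $O(b)$.

Suppose that $E_n$ is nondegenerate within the sector, as is always true for $n=0$. First-order perturbation theory then gives both $\lambda_n$ and $A_n$ with errors $O(b^2)$ [19]. We have $f'(p_0)=\eta^2$ and $f''=O(b^3)$, so Eq. (13) yields, uniformly in $m$,

$$
Z(\lambda_m^0+\nu_0)=E_m-E-12\pi RP_*(E-E_m)+O\big(b^2(1+E_m^2)\big),
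$$

$$
N^0\chi_m=\eta\big[1+O\big(b^2(1+E_m)\big)\big]\chi_m .
$$

Adding the diagonal element of the perturbation, we obtain

$$
Z(\lambda_n+\nu_0)=E_n-E-RF_{nn}+O(b^2). \tag{18}
$$

The first-order coefficient of $\chi_m$ in $A_n$ is

$$
\frac{\Lambda^2\langle\chi_m|NQ_bN^0|\chi_n\rangle}{\lambda_m^0-\lambda_n^0}=\frac{RF_{mn}}{E_m-E_n}+O\big(b^2(1+E_m^2)\big).
$$

Since $D$ is a Schwartz function, $\sum_m|c_m|(1+E_m^2)$ converges. The errors can therefore be summed, with the results $ND_b=\eta D+O(b^2)$ and

$$
\langle A_n|ND_b\rangle=\eta\,\tilde c_n+O(b^2),\qquad\tilde c_n=c_n+R\sum_{m\ne n}\frac{c_mF_{mn}}{E_m-E_n}. \tag{19}
$$

## V. RESULTS AND DISCUSSION

### A. Transmission coefficient

We use the transmission coefficient of Ref. [7], $T=|1+f_p|^2$, where $f_p=(e^{2i\delta}-1)/2$. Thus $T=(1+k^2a_{1D}^2)^{-1}$. Every $\mathcal B_n$ with $w_n>0$ is a zero of $T$, that is, a CIR. By Eq. (7), $a_{1D}$ increases from $-\infty$ to $+\infty$ between neighboring CIRs, so $T=1$ at exactly one field between them.

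The width $\Delta_n$ is the distance between the two fields adjacent to $\mathcal B_n$ at which $T=1/2$. Write $a_{1D}=\tilde a(B)-w_n/(B-\mathcal B_n)$. The other poles stay a finite distance away and $\sum_mw_m=O(b)$, so $\tilde a$ and its derivative are $O(b)$ near $\mathcal B_n$.

The two fields satisfy $B_\pm-\mathcal B_n=\pm kw_n/[1\pm k\tilde a(B_\pm)]$. The terms linear in $\tilde a$ cancel in their difference, which gives

$$
\Delta_n=2kw_n\,[1+O(b^2)] .
$$

### B. Shifts of the p-wave resonances

Equations (8) and (18) give the CIR positions in an arbitrary guide:

$$
\boxed{\;\delta\mu\,(\mathcal B_n-B_0)=k^2+2e_0-E_n+RF_{nn}(E)+O(b^2).\;} \tag{20}
$$

The first three terms compare the energy of the colliding atoms with a level of a pointlike dimer. The term $RF_{nn}$ accounts for virtual transverse excitations. To this order, the range $b$ and the closed-channel weight $Z$ do not appear separately.

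*Harmonic guide.* Let $a_\perp^2=2/\omega$ and $\zeta_\gamma=\zeta(\gamma,1-\epsilon)$, the Hurwitz function. We put $\omega=1$ in intermediate steps.

To evaluate Eq. (16), we insert a factor $t^\gamma$, integrate term by term at large $\gamma$, and continue to $\gamma=0$. A term $(\alpha+\alpha't)e^{-2jt}$ of $2\pi\kappa_{mn}$, with $j\ge1$, then contributes

$$
-\frac{12}{a_\perp^3}\Big[\alpha\,(j-\epsilon)^{1/2}-\frac{\alpha'}4(j-\epsilon)^{-1/2}\Big] \tag{21}
$$

to $F_{mn}$. The sums over $j$ become Hurwitz functions.

For the isotropic oscillator, $2\pi\kappa_{00}=(1-e^{-2t})^{-1}$, so $F_{00}=-12\zeta_{-1/2}/a_\perp^3$. Equation (20) thus reproduces the known resonance condition [4].

*Optical lattice.* Consider one tube of $U=V_L(\sin^2k_Lx+\sin^2k_Ly)$. Tunneling is neglected by continuing the well as a confining potential. We define

$$
E_R=k_L^2/2,\qquad\omega=2\sqrt{V_LE_R},\qquad\beta=E_R/\omega ,
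$$

and expand the coefficients in Eqs. (19) and (20) in $\beta$, at fixed $\epsilon<1$.

With $s=V_L/E_R$ and $v=2j+1$, the Mathieu levels for one direction are [20]

$$
E_R\Big[v\sqrt s-\frac{v^2+1}8-\frac{v^3+3v}{64\sqrt s}+\dots\Big].
$$

The dimer levels follow from the replacements $E_R\to E_R/2$ and $s\to4s$. The first excited symmetric dimer state is $\chi_1=(|2,0\rangle+|0,2\rangle)/\sqrt2$. Hence

$$
2e_0-E_0=\omega\big[1-\tfrac34\beta-\tfrac7{16}\beta^2+O(\beta^3)\big],\qquad E_1-E_0=\omega\big[2-\tfrac32\beta+O(\beta^2)\big]. \tag{22}
$$

In each direction, the quartic part of the pair potential is

$$
-\frac\beta3\Big(2X^4+3X^2x^2+\frac{x^4}8\Big),
$$

where $X$ and $x$ are the CM and relative coordinates. The unperturbed $\kappa_{mn}$ is diagonal, so the change of $\chi_0$ does not affect $\kappa_{00}$ at first order. We may therefore use the oscillator averages $\langle X^2\rangle=1/4$ and $\langle X^4\rangle=3/16$.

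The relative coordinate follows an oscillator bridge with variance $\sigma_\tau^2=2\sinh\tau\,\sinh(t-\tau)/\sinh t$. The required integrals are

$$
I_1=\int_0^t\sigma_\tau^2\,d\tau=t\coth t-1,\qquad I_2=\int_0^t\sigma_\tau^4\,d\tau=t+\frac{3t}{2\sinh^2t}-\frac32\coth t .
$$

Including both directions and the shift of $e_0$, we find to first order

$$
\begin{aligned}
2\pi\kappa_{00}&=\frac{1+\frac\beta2(I_1-t)+\frac\beta4(I_2-t)}{1-e^{-2t}}\\
&=\sum_{j\ge0}\Big[1-\frac\beta8(7+6j)+\frac\beta4\,j(3j+7)\,t\Big]e^{-2jt}.
\end{aligned} \tag{23}
$$

Applying Eq. (21) gives $F_{00}=-(12/a_\perp^3)[\zeta_{-1/2}-\beta M(\epsilon)+O(\beta^2)]$, where

$$
M(\epsilon)=\tfrac1{16}\big[15\,\zeta_{-3/2}+(21+18\epsilon)\,\zeta_{-1/2}+\epsilon(7+3\epsilon)\,\zeta_{1/2}\big]. \tag{24}
$$

The principal CIR therefore lies at

$$
\frac{\delta\mu(\mathcal B_0-B_0)}{\hbar\omega}=1+2\epsilon-\frac34\beta-\frac7{16}\beta^2-\frac{6R}{a_\perp}\big[\zeta_{-1/2}-\beta M(\epsilon)\big]. \tag{25}
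$$

The omitted terms are of order $\beta^3$, $\beta^2R/a_\perp$ and $b^2/a_\perp^2$. At threshold the last term equals $+1.247\,(R/a_\perp)(1-1.427\beta)$.

The leading anharmonic correction to the resonant field is $-3E_R/4\delta\mu$, independent of the lattice depth. A fit of the form $B_0+\text{const}\times\sqrt{V_L}$ with adjustable $B_0$, as used in Ref. [9], absorbs this correction into $B_0$. If the harmonic formula is instead evaluated with the band gap $\hbar\omega-E_R$, a correction $+E_R/4\delta\mu$ remains.

### C. Widths of the p-wave resonances

Equations (3), (8) and (19) give the widths in an arbitrary guide:

$$
\boxed{\;\Delta_n=12\pi k\,V_{bg}\Delta\,\big[\tilde c_n+O(b^2)\big]^2 .\;} \tag{26}
$$

Three consequences follow that do not require weak anharmonicity.

*Sum rule.* Completeness of the $A_n$ and the relation $ND_b=\eta D+O(b^2)$ imply

$$
\sum_n2kw_n=12\pi k\,V_{bg}\Delta\,[1+O(b^2)]\int\varphi_0^4\,d^2X . \tag{27}
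$$

The total resonance strength is fixed by the single-atom ground state. The coupling of CM and relative motion distributes this strength among the CIRs.

*Only harmonic guides have a single CIR.* The Schrödinger equation for $\varphi_0$ gives

$$
(2e_0-H_M)D=-\tfrac14D\,\nabla^2\ln D . \tag{28}
$$

Suppose that $c_n=0$ for all $n\ge1$. Then $D\propto\chi_0$, and Eq. (28) shows that $\nabla^2\ln D$ is constant. Since $D$ is bounded, $\ln D$ differs from a multiple of $X^2$ by a harmonic function with a quadratic upper bound. By Liouville's theorem, that function is a polynomial of degree at most two. Hence $\varphi_0$ is Gaussian and $U$ is harmonic.

For every other guide, $\|D\|^2>c_0^2$. Equations (26) and (27) then require at least one further CIR for all sufficiently small $b$.

*Bound on the width.* Using $D$ as a trial function for $H_M$ and integrating Eq. (28) by parts, we obtain

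$$
2e_0-E_0\ge\frac{\|\nabla D\|^2}{2\|D\|^2}>0 .
$$

For small $b$, the principal CIR therefore lies above $B_0$ in every guide.

The sharp two-dimensional Nash inequality of Carlen and Loss [21] states that

$$
\|D\|^4\le\frac4{\pi j_{1,1}^2}\,\|\nabla D\|^2\Big(\int|D|\,d^2X\Big)^2,
$$

where $j_{1,1}=3.8317\ldots$ is the first positive zero of the Bessel function of order one. Here $\int D\,d^2X=1$ and $c_0^2\le\|D\|^2$. Dividing Eq. (26) by the threshold value of Eq. (20) gives

$$
\frac{\Delta_0}{(\mathcal B_0-B_0)_{k=0}}\le\frac{96}{j_{1,1}^2}\,kR\,[1+O(b)]\approx6.54\,kR . \tag{29}
$$

The isotropic harmonic guide gives $6kR$. At a given shift and collision energy, shaping the trap can thus broaden the principal CIR by at most 9%, to leading order in $b$.

*Optical lattice.* The $j=0$ term of Eq. (23) gives $c_0^2=(1-7\beta/8)/\pi a_\perp^2$. The sum in $\tilde c_0$ is $O(\beta^2)$, because $c_m$ and $F_{m0}$ are both $O(\beta)$ for $m\ne0$. Hence

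$$
\Delta_0=24\sqrt\epsilon\;\frac{V_{bg}\Delta}{a_\perp^3}\Big(1-\frac78\beta\Big), \tag{30}
$$

with relative corrections of order $\beta^2$ and $b^2/a_\perp^2$. At $\beta=0$ this agrees with the width implied by the harmonic amplitude of Ref. [4].

The first satellite CIR is produced by the coupling $-\beta X^2x^2$. In each direction $\langle\chi_1|X^2|\chi_0\rangle=1/4$, so to first order

$$
2\pi\kappa_{10}=\frac{\beta}{2(1-e^{-2t})}\int_0^te^{-2\tau}\sigma_\tau^2\,d\tau=\frac\beta8+\frac\beta4\sum_{j\ge1}(1-2jt)\,e^{-2jt}.
$$

It follows that $c_1/c_0=\beta/8$ and $F_{10}=-(3\beta/2a_\perp^3)(3\zeta_{-1/2}+\epsilon\zeta_{1/2})$. To leading order in $\beta$ and first order in the range,

$$
\frac{\Delta_1}{\Delta_0}=\frac{E_R}{256\,V_L}\Big[1+\frac{6R}{a_\perp}\big(3\zeta_{-1/2}+\epsilon\,\zeta_{1/2}\big)\Big]. \tag{31}
$$

At $\beta=0$ we have $\kappa_{11}=\kappa_{00}-c_0^2$, and thus $F_{11}=F_{00}$. The satellite therefore lies $(2\hbar\omega-\frac32E_R)/\delta\mu$ below the principal CIR. The relative corrections to this distance are of order $\beta^2$, $\beta R/a_\perp$ and $b^2/a_\perp^2$.

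**Table I.** Equations (25), (30) and (31) for $\epsilon\to0$. The lattice parameters are from Refs. [10] and [9], and $R$ is from Refs. [22] and [9]. Energies are given as frequencies, and $a_0$ is the Bohr radius.

| | $^{40}$K | $^{6}$Li |
|---|---|---|
| $V_L/E_R$ | 40 | 75 |
| $E_R$ (kHz) | 8.6 | 29.4 |
| $R/a_0$ | 50 | 7.1 |
| $a_\perp/a_0$ | 1290 | 1540 |
| Zero-point shift $\hbar\omega$ (kHz) | 109 | 509 |
| Harmonic shift from virtual excitations (kHz) | +5.3 | +2.9 |
| Anharmonic shift (kHz) | −7.3 | −23 |
| Anharmonic change of $\Delta_0$ | −7% | −5% |
| $\Delta_1/\Delta_0$ | $8\times10^{-5}$ | $5\times10^{-5}$ |

In both systems the anharmonic shift outweighs the $\zeta$-function term of the harmonic theory. For $^{40}$K, with $b$ equal to the van der Waals length $65a_0$, the nominal scale of the finite-range remainder is $(b/a_\perp)^2\hbar\omega\approx0.3$ kHz. We have not evaluated its coefficient. The weakness of the satellite is consistent with the absence of such resonances in the data of Ref. [10].

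## VI. CONCLUSION

We have obtained the shifts and widths of p-wave CIRs in waveguides of arbitrary transverse shape, at every energy of the single-channel window. Up to second-order terms in the interaction range, they depend only on $B_0$, $\delta\mu$, $V_{bg}\Delta$ and single-particle properties of the trap. The harmonic problem studied in Ref. [7] is a special case, and harmonic guides are the only ones without satellite resonances. In present optical lattices, an analysis that retains virtual transverse excitations should also retain anharmonicity.

The error estimates apply to the two-channel model (1). Long-range van der Waals and dipolar tails, losses to deep dimers, tunneling between tubes and oblique magnetic fields are not included.

## REFERENCES

[1] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).

[2] B. E. Granger and D. Blume, Phys. Rev. Lett. **92**, 133202 (2004).

[3] L. Pricoupenko, Phys. Rev. Lett. **100**, 170404 (2008).

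[4] S.-G. Peng, S. Tan, and K. Jiang, Phys. Rev. Lett. **112**, 250401 (2014).

[5] B. Heß, P. Giannakeas, and P. Schmelcher, Phys. Rev. A **89**, 052716 (2014).

[6] T.-Y. Gao, S.-G. Peng, and K. Jiang, arXiv:1501.06971.

[7] S. Saeidian, V. S. Melezhik, and P. Schmelcher, arXiv:1503.02469.

[8] K. Günter, T. Stöferle, H. Moritz, M. Köhl, and T. Esslinger, Phys. Rev. Lett. **95**, 230401 (2005).

[9] Y.-T. Chang, R. Senaratne, D. Cavazos-Cavazos, and R. G. Hulet, Phys. Rev. Lett. **125**, 263402 (2020).

[10] K. G. Jackson *et al.*, Phys. Rev. X **13**, 021013 (2023); arXiv:2206.10415.

[11] V. Peano, M. Thorwart, C. Mora, and R. Egger, New J. Phys. **7**, 192 (2005).

[12] J. P. Kestner and L.-M. Duan, arXiv:0907.2906.

[13] S.-G. Peng, H. Hu, X.-J. Liu, and P. D. Drummond, Phys. Rev. A **84**, 043619 (2011).

[14] S. Sala and A. Saenz, arXiv:1509.05799; F. Revuelta and A. Saenz, arXiv:2611.19300.

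[15] C. Zhang and C. H. Greene, arXiv:1304.8094.

[16] V. Venu *et al.*, Nature **613**, 262 (2023); arXiv:2205.13506.

[17] M. Jona-Lasinio, L. Pricoupenko, and Y. Castin, Phys. Rev. A **77**, 043611 (2008).

[18] K. Jachymski, Z. Idziaszek, and T. Calarco, arXiv:1302.0297; T. Kristensen and L. Pricoupenko, arXiv:1412.4921.

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. VII.

[20] *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), Sec. 28.8.

[21] E. A. Carlen and M. Loss, Int. Math. Res. Not. **1993**, 213 (1993).

[22] D. J. M. Ahmed-Braun *et al.*, Phys. Rev. Research **3**, 033269 (2021).
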